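\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{Remark}[theorem]{Remarks}
\newtheorem{Conjecture}[theorem]{Conjecture}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\lle}{\preccurlyeq}
\DeclareMathOperator{\Kl}{Kl}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}

\title[Ranks over cyclotomic fields of composite conductor]{Mean values of twisted $L$-functions\\
over Galois orbits, Gauss sums and bounds on ranks\\
over cyclotomic fields of composite conductor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E$ be an elliptic curve over $\Q$. The value $L(E,\chi,1)$ is known to be non-zero when $\chi$ has large conductor $q$ and order greater than $q^{3/4+\varepsilon}$, or than $q^{7/10+\varepsilon}$ if $q$ is prime. We obtain the exponent $2/3$ when $\chi$ is a product of two characters of coprime conductors whose orders are at least $q^\varepsilon$ and nearly coprime. We deduce that the analytic and Mordell--Weil ranks of $E$ over $\Q(\zeta_n)$ are $O(n^{2/3+\varepsilon})$ for more than $88\%$ of the integers $n$, and $O(n^{7/10+\varepsilon})$ for almost all $n$. The proof splits the root number into two factors along the Galois orbit of $\chi$, which reduces the main estimate to a bound on the norm of a matrix of counting numbers.
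\end{abstract}

\maketitle

\section{Introduction}
Let $E$ be an elliptic curve over $\Q$. For $n\geq 3$, let $X_n$ be the group of the $\phi(n)$ primitive Dirichlet characters of conductor dividing $n$. Its exponent is Carmichael's function $\lambda(n)$. We write $P(n)$ for the largest prime factor of $n$. The $L$-function of $E$ over $\Q(\zeta_n)$ is the product of the twists $L(E,\chi,s)$, $\chi\in X_n$. Hence
$$\rho(E,n):=\max\Bigl(\rank E(\Q(\zeta_n)),\ \sum_{\chi\in X_n}\ord_{s=1}L(E,\chi,s)\Bigr)$$
is the larger of the Mordell--Weil and analytic ranks of $E$ over this field. The trivial bound is $\rho(E,n)\ll\phi(n)\log n$. To improve on it one has to show that few of the values $L(E,\chi,1)$ vanish.

More generally, let $f$ be a normalized newform of even weight $k$ on $\Gamma_0(N)$, with Fourier coefficients $a_f(l)l^{(k-1)/2}$, and set
$$L(s,f,\chi):=\sum_{l\geq 1}a_f(l)\chi(l)l^{-s}.$$
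If $f$ is attached to $E$ by \cite{BCDT}, then $L(E,\chi,1)=0$ if and only if $L(1/2,f,\chi)=0$. By \cite[Theorem 1]{Shi77}, for every automorphism $\sigma$ of $\C$ we have
\begin{equation}\label{Shimura}
L(1/2,f,\chi)=0\ \Longrightarrow\ L(1/2,f^\sigma,\chi^\sigma)=0.
\end{equation}
So one non-zero mean value over a Galois orbit settles the whole orbit. In this way Rohrlich \cite{Roh} treated the characters ramified at a fixed finite set of primes. Chinta \cite{Chi} added a mollifier and proved that $\rho(E,p)\ll p^{7/8+\varepsilon}$ holds for the analytic rank when $p$ is prime. The exponent was lowered to $45/52$ by Dasgupta and Khan \cite{DK}, and to $7/10$, for both ranks, by Shekhar, Singh and Singh \cite{SSS}. For general conductors, Pa\c{s}ol and \c{T}urca\c{s} recently proved the following.

\begin{theorem*}(See \cite[Theorem 5]{PT}).
Let $\varepsilon>0$. If $\chi$ is primitive of large enough conductor $q$ and of order greater than $q^{3/4+\varepsilon}$, then $L(1/2,f,\chi)\neq 0$.
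\end{theorem*}

Counting characters as in Section \ref{ranks}, this gives
\begin{equation}\label{old}
\rho(E,n)\ll n^{3/4+\varepsilon}\quad\hbox{for almost all $n$.}
\end{equation}
In \cite[Theorem 6]{PT} the threshold corresponding to the exponent $2/3$ is reached for squarefull conductors $q\geq{\rm rad}(q)^{3+\varepsilon}$, under a coprimality condition on the order. Such conductors do not matter for a typical $n$, whose large prime factors all occur to the first power.

The purpose of this paper is to reach the exponent $2/3$ for typical composite conductors. We prove the following improvement on \eqref{old}.

\medskip
\noindent\frame{\vbox{
\begin{theorem}\label{main}
Let $E$ be an elliptic curve over $\Q$ and let $\varepsilon>0$. There is $\eta=\eta(\varepsilon)>0$ such that
\begin{equation}\label{mainbound}
\rho(E,n)\ll_{E,\varepsilon}n^{2/3+\varepsilon}+n^{2/5+\varepsilon}P(n)^{3/10}
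\end{equation}
whenever $\lambda(n)\geq n^{1-\eta}$ and $n$ has no divisor $p^j>\sqrt n$ with $p$ prime and $j\geq 2$. Almost all $n$ satisfy these two conditions. In particular,
$$\rho(E,n)\ll_{E,\varepsilon}n^{2/3+\varepsilon}$$
on a set of integers $n$ of density $1-\log(9/8)=0.882\ldots$, and $\rho(E,n)\ll_{E,\varepsilon}n^{7/10+\varepsilon}$ on a set of density $1$.
\end{theorem}
}}
\medskip

It rests on a non-vanishing theorem for individual characters. Let $\chi_1$ and $\chi_2$ be primitive characters of coprime conductors $q_1$, $q_2$ and of orders $m_1$, $m_2$. We set
\begin{equation}\label{notation}
\chi=\chi_1\chi_2,\qquad q=q_1q_2,\qquad d=\gcd(m_1,m_2),\qquad m=m_1m_2/d.
\end{equation}
Thus $\chi$ has conductor $q$ and order $m$.

\medskip
\noindent\frame{\vbox{
\begin{theorem}\label{nonvanishing}
Let $0<\varepsilon\leq 1/10$. There is $\delta=\delta(\varepsilon)>0$ with the following property. Assume that $m\geq q^{2/3+\varepsilon}$ and that one of the following holds:
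\begin{enumerate}
\item[(a)] $m\geq q^\varepsilon\max\bigl((dq^2)^{1/3},dq_1,dq_2\bigr)$;
\item[(b)] $m_1\geq q^\varepsilon$, $m_2\geq q^\varepsilon$ and $d\leq q^\delta$;
\item[(c)] $q_1$ is prime, $m_2\leq q^\delta$ and $m\geq q^{2/5+\varepsilon}q_1^{3/10}$.
\end{enumerate}
Then $L(1/2,f,\chi)\neq 0$, provided that $q$ is large in terms of $f$ and $\varepsilon$.
\end{theorem}
}}

\begin{Remark}
The new cases are {\rm (a)} and {\rm (b)}. They cover for example $q=p_1p_2$ with primes $p_1\asymp p_2$, $m_1=p_1-1$, $d$ bounded and $p_2^{1/3+3\varepsilon}\leq m_2\leq p_2^{1/2}$, where the general criterion \cite[Theorem 7]{PT} does not apply. Case {\rm (c)} uses the fourth moment argument of \cite{DK,SSS} and can also be read off from that criterion. We include its short proof because Theorem \ref{main} needs it. We do not assume that $\gcd(q,N)=1$.
\end{Remark}

The paper is arranged as follows.
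\begin{itemize}
\item Section \ref{prelim} contains the standard tools, and bounds for the number of small integers and fractions in the kernel of a character. These bounds come from product sets, as in \cite{BKS,SSS,PT}.
\item In Section \ref{mean} we evaluate Chinta's mollified mean value and prove Theorem \ref{nonvanishing}. The main steps are Lemma \ref{split}, which factors the mean of the root numbers, and the matrix bound of Proposition \ref{matrix}. The use of factorable moduli together with the Cauchy--Schwarz inequality to remove a root number goes back to Luo \cite{Luo}, see also \cite{RY}. There one averages over all characters and over many moduli, whereas we have a single Galois orbit.
\item In Section \ref{ranks} we deduce Theorem \ref{main}, and a bound valid for every $n$ with a balanced factorization (Theorem \ref{balanced}).
\end{itemize}

\section{Preliminaries}\label{prelim}
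In this section and the next one, $0<\delta\leq\varepsilon\leq 1/10$ are fixed and $q$ is large. We write $A\lle B$ when $|A|\ll_{f,\varepsilon,\delta}q^{C\delta}B$ for some \emph{absolute} constant $C$. The number of divisors of $n$ is denoted by $\sigma_0(n)$. For $n\leq q^3$ we have $\sigma_0(n)\lle 1$ and $n/\phi(n)\lle 1$.

\subsection{Averages over Galois conjugates}
\begin{lemma}\label{trace}
Let $\psi$ be a character modulo $r$ of order $h$. Let $t\geq 1$ and $b$ be integers with $\gcd(b,h)=1$. Let $\omega(n)$ be the mean of $\psi^a(n)$ over the $a\in(\Z/h\Z)^*$ such that $a\equiv b\pmod{\gcd(h,t)}$. If $\psi(n)$ is a root of unity of order $e$, then $|\omega(n)|\leq t/\phi(e)$. Moreover,
$$\sum_{n\bmod r}|\omega(n)|\leq t\sigma_0(h)\phi(r)/h.$$
\end{lemma}

\begin{proof}
Set $e'=\gcd(e,t)$. Then $\omega(n)$ is the trace of $\psi^b(n)$ from $\Q(\zeta_e)$ to $\Q(\zeta_{e'})$, divided by the degree $\phi(e)/\phi(e')$. For a prime $p\mid e$, the trace to $\Q(\zeta_{e/p})$ of a primitive $e$-th root of unity is $0$ if $p^2\mid e$, and is the opposite of a primitive $(e/p)$-th root of unity otherwise. By induction our trace has modulus at most $1$. For the second claim, note that each $e\mid h$ occurs for exactly $\phi(r)\phi(e)/h$ classes $n$.
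\end{proof}

\subsection{An approximate functional equation}
To deal with the primes dividing $N$, we take a primitive character $\chi_0$ of conductor $q_0\mid N$ and assume that
\begin{equation}\label{admissible}
\gcd(q,q_0)=1\quad\hbox{and}\quad v_p(q)\geq v_p(N)\hbox{ for every prime }p\mid q.
\end{equation}
Set $N_1=\gcd(N,q)$ and $N_2=Nq_0^2/N_1$, so that $\gcd(N_2,q)=1$. Set $\alpha(n)=a_f(n)\chi_0(n)$ and let $\alpha^*$ be its inverse for Dirichlet convolution. By Deligne's bound, $|\alpha(n)|$ and $|\alpha^*(n)|$ are at most $\sigma_0(n)$. The function
$$V(x):=\frac{1}{\Gamma(k/2)}\int_x^\infty \exp(-y)y^{k/2}\frac{dy}{y}$$
is decreasing for $x\geq 0$, with $V(x)=1+O(x)$ and $V(x)\ll\exp(-x/2)$.

\begin{lemma}\label{afe}
Assume \eqref{admissible}. There are numbers $\beta(n)\ll_f\sigma_0(n)$, depending only on $f$, $\chi_0$ and $q$, such that for every primitive $\psi$ modulo $q$ and all $X,Y>0$ with $XY=N_2q^2/4\pi^2$ we have
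$$L(1/2,f,\chi_0\psi)=\sum_{n\geq 1}\frac{\alpha(n)\psi(n)}{\sqrt n}V\Bigl(\frac nX\Bigr)
+\psi(N_2)\frac{\tau(\psi)^2}{q}\sum_{n\geq 1}\frac{\beta(n)\overline\psi(n)}{\sqrt n}V\Bigl(\frac nY\Bigr),$$
where $\tau(\psi)$ is the Gauss sum.
\end{lemma}

\begin{proof}
The form $g$ with coefficients $\alpha(n)n^{(k-1)/2}$ is a cusp form on $\Gamma_0(N_1N_2)$ with character $\chi_0^2$, by \cite[Proposition 3.64]{Shi71}. Fix integers $x,z$ with $xN_2-zN_1=1$. For $u$ coprime with $q$, take $v,w$ with $uwN_2-vq=1$, and set
$$W=\begin{pmatrix}xN_2&1\\ zN_1N_2&N_2\end{pmatrix},\qquad
\gamma=\begin{pmatrix}uN_2&v\\ qN_2&wN_2\end{pmatrix}.$$
Both matrices have determinant $N_2$, and $g^*=g|_kW$ is a cusp form on $\Gamma_1(N_1N_2)$, by \cite[\S 1]{AL}. The matrix $\gamma W^{-1}$ lies in $\Gamma_0(N_1N_2)$ and its lower right entry is $-q+wxN_2$. Hence $g|_k\gamma=\chi_0^2(q)g^*$. With $Q=q\sqrt{N_2}$, evaluation at $-w/q+iy/Q$ gives
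$$g\Bigl(\frac uq+\frac{i}{Qy}\Bigr)=\chi_0^2(q)(iy)^kg^*\Bigl(-\frac wq+\frac{iy}{Q}\Bigr).$$
Multiply by $\overline\psi(u)=\psi(-N_2)\psi(-w)$ and sum over $u$ modulo $q$. Since $\tau(\psi)\tau(\overline\psi)=\psi(-1)q$, the coefficientwise twists satisfy
$$g_\psi\Bigl(\frac{i}{Qy}\Bigr)=\chi_0^2(q)(iy)^k\psi(N_2)\frac{\tau(\psi)^2}{q}\,g^*_{\overline\psi}\Bigl(\frac{iy}{Q}\Bigr).$$
Now $\int_0^\infty g_\psi(iy/Q)y^{k/2}\,dy/y=(Q/2\pi)^{k/2}\Gamma(k/2)L(1/2,f,\chi_0\psi)$. Split this integral at $y=Q/(2\pi X)$ and change $y$ into $1/y$ in the lower part. We get the formula, $\beta(n)n^{(k-1)/2}$ being the coefficients of $i^k\chi_0^2(q)g^*$. Only finitely many $g^*$ occur for a given $f$, so Deligne's bound gives $\beta(n)\ll_f\sigma_0(n)$.
\end{proof}

\subsection{On the small elements in the kernel of a character}
Let $\psi$ be a character modulo $r$ of order $h$. It takes each non-zero value on $\phi(r)/h$ classes. Hence
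\begin{equation}\label{fibre}
\#\{1\leq n\leq x;\ \psi(n)=z\}\leq (x+r)/h\qquad(z\neq 0).
\end{equation}
Let $A(\psi,x)$ be this number for $z=1$. Let $B(\psi,x)$ be the number of reduced fractions $u/v$ with $1\leq u,v\leq x$ and $\psi(u)=\psi(v)\neq 0$. Two distinct such fractions which are congruent modulo $r$ differ by at least $r/x^2$. Counting those in $(0,1]$ and their inverses, we get
\begin{equation}\label{fractions}
B(\psi,x)\leq 2(x^2+r)/h.
\end{equation}
The next lemma is a variant of \cite[Lemmas 2.1 and 2.3]{SSS}. We need the saving in the exponent of $x$ and the dependence on $t$. The colouring argument is taken from \cite[Lemma 9]{PT}.

\begin{lemma}\label{small}
Assume that $r\leq q$ and $h\geq q^{2/3+\varepsilon}/t$, where $t\geq 1$. Then
\begin{align*}
A(\psi,x)&\lle t\,x^{1/2-3\varepsilon/4}&&(1\leq x\leq q^{4/3}),\\
B(\psi,x)&\lle t\,x^{1-3\varepsilon/2}&&(q^{1/3}\leq x\leq q^{2/3}),\\
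B(\psi,x)&\lle t^{1/2}x^{1-3\varepsilon/2}&&(1\leq x<q^{1/3}).
\end{align*}
\end{lemma}

\begin{proof}
The bounds are trivial for $x\leq q^\delta$, so let $x>q^\delta$. For $q^{2/3}\leq y\leq q^{4/3}$ we have
\begin{equation}\label{window}
(y+r)/h\leq 2ty^{1/2}q^{-\varepsilon}\leq 2ty^{1/2-3\varepsilon/4}.
\end{equation}
Let $j\geq 1$ be least with $x^j\geq q^{2/3}$. Then $j\leq 1+1/\delta$ and $x^j\leq q^{4/3}$. A product of $j$ integers counted by $A(\psi,x)$ is counted by $A(\psi,x^j)$, and it arises in $O_\delta(q^\delta)$ ways. So $A(\psi,x)^j\lle A(\psi,x^j)$, and the first bound follows from \eqref{fibre} and \eqref{window} with $y=x^j$.

For the fractions, let $j\geq 1$ be least with $x^{2j}\geq q^{2/3}$. Again $j\leq 1+1/\delta$ and $x^{2j}\leq q^{4/3}$, and $j\geq 2$ if $x<q^{1/3}$. Colour each prime red or blue at random, and keep the fractions $u/v$ for which $u$ has only red and $v$ only blue prime factors. Each is kept with probability at least $1/\sigma_0(uv)$. So for some colouring the number $B'$ of fractions kept satisfies $B(\psi,x)\lle B'$. There is no cancellation in a product of $j$ of them, whence $B'^j\lle B(\psi,x^j)$. By \eqref{fractions} and \eqref{window} with $y=x^{2j}$ we obtain $B(\psi,x)\lle t^{1/j}x^{1-3\varepsilon/2}$.
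\end{proof}

\begin{corollary}\label{energy}
Keep the hypotheses of Lemma \ref{small}. Let $1\leq Z\leq q^{2/3}$, let $I$ be a set of integers in $[1,Z]$ coprime with $r$, and set
$${\mathcal E}(\psi,I):=\#\{(n,n')\in I^2;\ \psi(n)=\psi(n')\}.$$
Then
\begin{equation}\label{energy1}
{\mathcal E}(\psi,I)\lle Z\bigl(t^{1/2}+tq^{-\varepsilon/2}\bigr).
\end{equation}
If $t=1$, then
\begin{equation}\label{energy2}
{\mathcal E}(\psi,I)\lle Z\,(\#I/Z)^{3\varepsilon/2}.
\end{equation}
\end{corollary}

\begin{proof}
A reduced fraction $u/v$ is equal to $n/n'$ for at most $\min(\#I,Z/\max(u,v))$ pairs. A dyadic decomposition of $\max(u,v)$ gives
$${\mathcal E}(\psi,I)\lle\max_{1\leq x\leq Z}B(\psi,x)\min(\#I,Z/x).$$
For \eqref{energy1}, bound the minimum by $Z/x$ and note that $x^{-3\varepsilon/2}\leq q^{-\varepsilon/2}$ when $x\geq q^{1/3}$. For \eqref{energy2}, bound it by $(\#I)^{3\varepsilon/2}(Z/x)^{1-3\varepsilon/2}$.
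\end{proof}

\section{Gauss sums and mean values over Galois orbits}\label{mean}
We use the notation \eqref{notation}. Let $\Q_f$ be the field of coefficients of $f$. Fix a multiple $M$ of $\phi(N)$ such that $\Q(\zeta_M)$ contains the maximal abelian subfield of $\Q_f$. Set
$$U:=\{a\in(\Z/m\Z)^*;\ a\equiv 1\!\!\pmod{\gcd(m,M)}\},$$
$$\omega(x):=\frac{1}{\#U}\sum_{a\in U}\chi^a(x)\quad\hbox{and}\quad
G(x):=\frac{1}{\#U}\sum_{a\in U}\chi^a(x)\frac{\tau(\chi^a)^2}{q}.$$
Let $I(Z)$ be the set of integers in $[1,Z]$ coprime with $q$, and let $\bar n$ be the inverse of $n$ modulo $q$. Our task is to bound
$$S(c,Z):=\frac{1}{\sqrt Z}\sum_{n\in I(Z)}|G(c\bar n)|\qquad(\gcd(c,q)=1).$$

\subsection{The mean of the root numbers}
For $\gcd(y,q)=1$, set
$$\Kl(y;q):=q^{-1/2}\sum_{u\in(\Z/q\Z)^*}\exp\bigl(2\pi i(u+y\bar u)/q\bigr).$$
Then $|\Kl(y;q)|\leq\sigma_0(q)$ by Weil's bound \cite[Corollary 11.12]{IK}, and for $\psi$ modulo $q$ we have
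\begin{equation}\label{gauss}
\tau(\psi)^2=q^{1/2}\sum_{y\in(\Z/q\Z)^*}\psi(y)\Kl(y;q).
\end{equation}
Hence $G(x)=q^{-1/2}\sum_y\omega(xy)\Kl(y;q)\lle\sqrt q/m$, by Lemma \ref{trace}. This gives Chinta's bound
\begin{equation}\label{weil}
S(c,Z)\lle\sqrt{qZ}/m,
\end{equation}
which we use for small $Z$. For large $Z$ we use the following factorization. We write $\mu_h$ for the group of the $h$-th roots of unity.

\begin{lemma}\label{split}
On $(\Z/q\Z)^*$, the function $G$ is an arithmetic mean of functions
$$x\mapsto F_1(\chi_1(x))F_2(\chi_2(x)),$$
where $F_i:\mu_{m_i}\to\C$ satisfies $|F_i|\leq 1$ and $\sum_z|F_i(z)|^2\lle d$.
\end{lemma}

\begin{proof}
Set $t=\gcd(m,Md)$ and $t_i=\gcd(m_i,Md)$. Then $d$ divides $t_1$ and $t_2$, and $t$ is their least common multiple. The group $U$ is a disjoint union of sets of equal size
$$U(b)=\{a\in(\Z/m\Z)^*;\ a\equiv b\!\!\pmod t\},\qquad b\in U.$$
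Fix $b$ and set $U_i=\{a\in(\Z/m_i\Z)^*;\ a\equiv b\pmod{t_i}\}$. Any $a_1\in U_1$ and $a_2\in U_2$ are congruent modulo $d=\gcd(m_1,m_2)$. Hence reduction modulo $m_1$ and $m_2$ is a bijection from $U(b)$ onto $U_1\times U_2$. Since
$$\tau(\chi^a)=\chi_1^a(q_2)\tau(\chi_1^a)\cdot\chi_2^a(q_1)\tau(\chi_2^a),$$
the mean of $\chi^a(x)\tau(\chi^a)^2/q$ over $U(b)$ is $F_1(\chi_1(x))F_2(\chi_2(x))$, with
\begin{equation}\label{Fi}
F_i(z):=\frac{1}{\#U_i}\sum_{a\in U_i}z^a\,\chi_i^a(q/q_i)^2\,\frac{\tau(\chi_i^a)^2}{q_i}.
\end{equation}
Each $\chi_i^a$ is primitive, so all terms of this sum have modulus $1$. By orthogonality, $\sum_z|F_i(z)|^2=m_i/\#U_i=m_i\phi(t_i)/\phi(m_i)\lle d$.
\end{proof}

\subsection{Non trivial bounds on a counting matrix}
For $I\subseteq I(Z)$, let ${\bf T}_I$ be the matrix indexed by $\mu_{m_1}\times\mu_{m_2}$ with entries
$${\bf T}_I(z_1,z_2):=\#\{n\in I;\ \chi_1(n)=z_1\hbox{ and }\chi_2(n)=z_2\},$$
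and let $\Vert{\bf T}_I\Vert$ be its Euclidean operator norm. Group the terms of $S(c,Z)$ according to $(\chi_1(n),\chi_2(n))$. As $z\mapsto\chi_i(c)/z$ permutes $\mu_{m_i}$, Lemma \ref{split} gives
\begin{equation}\label{bilinear}
S(c,Z)\lle d\,Z^{-1/2}\Vert{\bf T}_{I(Z)}\Vert.
\end{equation}

\noindent\frame{\vbox{
\begin{proposition}\label{matrix}
For all $Z\geq 1$ we have
\begin{equation}\label{schur}
\Vert{\bf T}_{I(Z)}\Vert^2\leq\frac{Z}{dm}\Bigl(Z+q_1+q_2+\frac qZ\Bigr).
\end{equation}
If $m\geq q^{2/3+\varepsilon}$, $\min(m_1,m_2)\geq q^\varepsilon$ and $q^{1/3}\leq Z\leq q^{2/3}$, then
\begin{equation}\label{saving}
\Vert{\bf T}_{I(Z)}\Vert^2\lle Zq^{-3\varepsilon^2/8}.
\end{equation}
\end{proposition}
}}

\begin{proof}
By Schur's test, the squared norm of a matrix with non-negative entries is at most its largest row sum times its largest column sum. By \eqref{fibre} this product is at most $(Z+q_1)(Z+q_2)/(m_1m_2)$, which is \eqref{schur}.

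To prove \eqref{saving} we may assume that $q_2\leq q_1$. If $q_2\geq q^{1/3}$, then $Z$, $q_1$, $q_2$ and $q/Z$ are at most $q^{2/3}$, and \eqref{schur} gives the bound $4Zq^{-\varepsilon}$.

Now assume that $q_2<q^{1/3}$. Then $q_2\leq Z$, so the column sums are at most $2Z/m_2$. We control the row sums on average. Set $I=I(Z)$. Let $I''$ be the set of the $n\in I$ such that
$$\#\{n'\in I;\ \chi_1(n')=\chi_1(n)\}>m_2q^{-\varepsilon/4},$$
and set $I'=I\setminus I''$. Then ${\bf T}_I={\bf T}_{I'}+{\bf T}_{I''}$, and Schur's test gives
$$\Vert{\bf T}_{I'}\Vert^2\leq 2Zq^{-\varepsilon/4}.$$
Since $m_1\geq m/m_2$, we may apply \eqref{energy1} to $\chi_1$ with $t=m_2\geq q^\varepsilon$. We get
$$m_2q^{-\varepsilon/4}\,\#I''\leq{\mathcal E}(\chi_1,I)\lle Zm_2q^{-\varepsilon/2},$$
that is, $\#I''\lle Zq^{-\varepsilon/4}$. Finally, $\Vert{\bf T}_{I''}\Vert^2$ is at most the sum of the squares of the entries. This sum counts pairs in $I''$ on which $\chi_1$ and $\chi_2$ both agree, hence on which $\chi$ agrees. So \eqref{energy2} gives
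$$\Vert{\bf T}_{I''}\Vert^2\leq{\mathcal E}(\chi,I'')\lle Zq^{-3\varepsilon^2/8}.$$
As $3\varepsilon^2/8\leq\varepsilon/4$, the triangle inequality yields \eqref{saving}.
\end{proof}

\subsection{The case of one dominant prime factor}
We need the following consequence of \cite[Proposition 3.2]{FGKM}. If $p$ is prime and $y_1,\dots,y_4\in(\Z/p\Z)^*$ cannot be arranged into two pairs of equal elements, then
\begin{equation}\label{products}
\sum_{x\in(\Z/p\Z)^*}\ \prod_{i=1}^4\Kl(y_ix;p)\ll\sqrt p.
\end{equation}

\begin{lemma}\label{dominant}
Assume that $q_1=p$ is prime, $m_2\leq q^\delta$, $m\geq q^{2/3+\varepsilon}$ and $1\leq Z\leq q^{2/3}$. Then
$$S(c,Z)^4\lle Z\Bigl(\frac1m+\frac{p^{3/2}}{m^3}\Bigr).$$
\end{lemma}

\begin{proof}
Here $d\leq m_2\lle 1$ and $m\lle m_1$. Let $F_1$ be as in \eqref{Fi} and let $\omega_1$ be the mean of $\chi_1^a$ over $U_1$. By Lemma \ref{trace} we have $\Omega:=\sum_{y\bmod p}|\omega_1(y)|\lle p/m_1$. By \eqref{gauss},
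$$F_1(\chi_1(\bar x))=p^{-1/2}\sum_{y\in(\Z/p\Z)^*}\omega_1(yq_2^2)\Kl(yx;p).$$
Kloosterman sums are real. Expand the fourth power and sum over $x$, using Weil's bound and $|\omega_1|\leq 1$ for the paired quadruples and \eqref{products} for the others. Each $z\in\mu_{m_1}$ is obtained $(p-1)/m_1$ times, so
$$\sum_z|F_1(z)|^4\ll\frac{m_1}{p^3}\bigl(p\,\Omega^2+\sqrt p\,\Omega^4\bigr)\lle\frac1m+\frac{p^{3/2}}{m^3}.$$
By H\"older's inequality,
$$\Bigl(\sum_{n\in I(Z)}|F_1(\chi_1(c\bar n))|\Bigr)^4\leq Z^2\,{\mathcal E}(\chi_1,I(Z))\sum_z|F_1(z)|^4,$$
and ${\mathcal E}(\chi_1,I(Z))\lle Z$ by \eqref{energy1} with $t=m_2$. We conclude by Lemma \ref{split}, since $|F_2|\leq 1$.
\end{proof}

\begin{corollary}\label{dual}
Assume that $m\geq q^{2/3+\varepsilon}$ and that one of the conditions {\rm (a)}, {\rm (b)}, {\rm (c)} of Theorem \ref{nonvanishing} holds. Then
$$S(c,Z)\lle q^{-3\varepsilon^2/16}\qquad(1\leq Z\leq q^{2+\varepsilon+\delta}/m^2).$$
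\end{corollary}

\begin{proof}
If $Z\leq m^2q^{-1-\varepsilon}$, then \eqref{weil} gives $S(c,Z)\lle q^{-\varepsilon/2}$. Otherwise $q^{1/3}\leq Z\leq q^{2/3}$, and both $Z$ and $q/Z$ are $\lle q^{2+\varepsilon}/m^2$. In case (a), \eqref{bilinear} and \eqref{schur} give
$$S(c,Z)^2\lle\frac{dq^{2+\varepsilon}}{m^3}+\frac{d(q_1+q_2)}{m}\ll q^{-\varepsilon}.$$
In case (b) we have $d\lle 1$, and we use \eqref{bilinear} and \eqref{saving}. In case (c), Lemma \ref{dominant} gives $S(c,Z)^4\lle q^{2+\varepsilon}(m^{-3}+q_1^{3/2}m^{-5})\ll q^{-2\varepsilon}$.
\end{proof}

\subsection{The mollified mean value}
Set $R=q^{\varepsilon^2/8}$ and ${\mathcal M}(\psi):=\sum_{l\leq R}\alpha^*(l)\psi(l)/\sqrt l$.

\begin{theorem}\label{moment}
Assume \eqref{admissible} and the hypotheses of Corollary \ref{dual}. Then, with an absolute constant $C\geq 1$,
$$\frac{1}{\#U}\sum_{a\in U}L(1/2,f,\chi_0\chi^a){\mathcal M}(\chi^a)=1+O_{f,\varepsilon,\delta}\bigl(q^{C\delta-3\varepsilon^3/32}\bigr).$$
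\end{theorem}

\begin{proof}
Apply Lemma \ref{afe} with $X=m^2q^{-\varepsilon}\geq q^{4/3}$, so that $Y\asymp_f q^{2+\varepsilon}/m^2$. The mean value is $\Sigma_1+\Sigma_2$, where
$$\Sigma_1=\sum_{n\geq 1}\frac{\kappa(n)\omega(n)}{\sqrt n},\qquad
\kappa(n):=\sum_{l\mid n,\ l\leq R}\alpha^*(l)\alpha(n/l)V\Bigl(\frac{n}{lX}\Bigr),$$
$$\Sigma_2=\sum_{\substack{l\leq R,\ n\geq 1\\ \gcd(ln,q)=1}}\frac{\alpha^*(l)\beta(n)}{\sqrt{ln}}V\Bigl(\frac nY\Bigr)G(lN_2\bar n).$$

In $\Sigma_2$ the terms with $n>q^{2+\varepsilon+\delta}/m^2$ contribute $O(1/q)$, by the decay of $V$. Splitting the others dyadically and using Corollary \ref{dual}, we get
$$\Sigma_2\lle R^{1/2}q^{-3\varepsilon^2/16}=q^{-\varepsilon^2/8}.$$

In $\Sigma_1$ we have $\kappa(1)=1+O(1/X)$, and $\kappa(n)\lle n/X$ for $1<n\leq R$. So the terms $n\leq R$ contribute $1$ up to an error $\lle R^{3/2}/X$. For all $n$ we have $|\kappa(n)|\leq\sigma_0(n)^3V(n/RX)$, so the terms $n>RXq^\delta$ contribute $O(1/q)$. For $e\mid m$ the character $\chi^e$ has order $m/e$. By Lemma \ref{trace}, then by Lemma \ref{small} with $t=e$ or by \eqref{fibre},
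$$\frac{1}{\sqrt x}\sum_{n\leq x}|\omega(n)|\lle\sum_{e\mid m}\frac{A(\chi^e,x)}{e\sqrt x}\lle
\begin{cases}x^{-3\varepsilon/4}&\hbox{if $1\leq x\leq q^{4/3}$,}\\ \sqrt x/m&\hbox{if $x>q^{4/3}$.}\end{cases}$$
Hence the terms $R<n\leq RXq^\delta$ contribute
$$\lle R^{-3\varepsilon/4}+\sqrt{RX}/m=q^{-3\varepsilon^3/32}+q^{\varepsilon^2/16-\varepsilon/2}.$$
The first of these two terms dominates all our errors.
\end{proof}

\subsection{Proof of Theorem \ref{nonvanishing}}
Set $\delta_0(\varepsilon)=\varepsilon^3/(32C)$. First assume \eqref{admissible} and the hypotheses of Corollary \ref{dual} with $\delta=\delta_0(\varepsilon)$. For $a\in U$ there is an automorphism of $\Q(\zeta_m,\zeta_M)$ which fixes $\zeta_M$ and sends $\zeta_m$ to $\zeta_m^a$. By the choice of $M$, it extends to an automorphism $\sigma$ of $\C$ fixing $\Q_f$, and $(\chi_0\chi)^\sigma=\chi_0\chi^a$. If $L(1/2,f,\chi_0\chi)$ were zero, then by \eqref{Shimura} the mean value in Theorem \ref{moment} would be zero. Hence $L(1/2,f,\chi_0\chi)\neq 0$ for large $q$.

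Now let $\chi$ be as in Theorem \ref{nonvanishing}, with $\delta(\varepsilon):=\frac12\delta_0(\varepsilon/2)$. Let $\chi_0$ be the product of its components at the primes $p$ with $v_p(q)<v_p(N)$. Removing these components from $\chi_1$ and $\chi_2$, write $\chi=\chi_0\chi_1'\chi_2'$. The conductor of $\chi_0$ divides $N$ and its order divides $\phi(N)$. So the data \eqref{notation} attached to $\chi_1',\chi_2'$ satisfy \eqref{admissible} and
$$q/N\leq q'\leq q,\quad q_i'\leq q_i,\quad m_i/N\leq m_i'\leq m_i,\quad m'\geq m/N,\quad d'\mid d.$$
In case (c) the prime $q_1>m/m_2$ is large, so $q_1'=q_1$. For large $q$, the pair $\chi_1',\chi_2'$ therefore satisfies the same hypotheses as $\chi_1,\chi_2$, with $\varepsilon/2$ and $\delta_0(\varepsilon/2)$ in place of $\varepsilon$ and $\delta$. The first part of the proof applies. \qed

\section{Bounds on ranks}\label{ranks}
\subsection{From non-vanishing to ranks}
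Set $D(n):=\phi(n)/\lambda(n)$. The descent in the next lemma is the one used for prime $n$ in \cite[\S 3]{SSS}.

\begin{lemma}\label{count}
If $\chi=\chi_1\chi_2\in X_n$ is as in \eqref{notation}, then $d\leq D(n)$. If $H\geq 1$ and $L(E,\chi,1)\neq 0$ for every $\chi\in X_n$ of order at least $H$, then
$$\rho(E,n)\ll_{E,\varepsilon}n^\varepsilon HD(n).$$
\end{lemma}

\begin{proof}
Let $\Gamma$ be a cyclic subgroup of $X_n$ of order $\lambda(n)$, hence of index $D(n)$. The group generated by $\chi_1$ and $\chi_2$ contains a copy of $(\Z/d\Z)^2$, which meets $\Gamma$ in at most $d$ elements. So $d\leq D(n)$. Likewise, the characters of order dividing $m$ form a group which meets $\Gamma$ in at most $m$ elements, so there are at most $mD(n)$ of them. Therefore the set ${\mathcal Z}$ of the $\chi\in X_n$ with $L(E,\chi,1)=0$ satisfies
$$\#{\mathcal Z}\leq\sigma_0(\lambda(n))HD(n).$$
Each order of vanishing is $O_E(\log n)$, by \cite[Theorem 5.8]{IK}. This bounds the analytic rank.

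By Kato's theorem \cite[Corollary 14.3]{Kat}, the $\chi$-part of $E(\Q(\zeta_n))\otimes\C$ is zero for $\chi\notin{\mathcal Z}$. By \eqref{Shimura}, ${\mathcal Z}$ is a union of Galois orbits. An orbit of characters of order $m$ has $\phi(m)\gg m/\log n$ elements and contributes at most $\rank E(K)$, where $K\subseteq\Q(\zeta_n)$ is the associated cyclic field of degree $m$. So it suffices to show that $\rank E(K)\ll_E m\log n$.

The field $L=K(E[2])$ has degree at most $6m$ and root discriminant $O_E(n)$. Let $\Delta_L$ be the absolute value of its discriminant, $h_L$ its class number and $S$ its set of places above $2N\infty$. By $2$-descent \cite[Proposition X.1.4]{Sil}, $\rank E(L)\leq 2(\#S+\log_2h_L)$. Every ideal class contains an integral ideal of norm at most $\sqrt{\Delta_L}$, so $h_L\leq\Delta_L\zeta_L(2)\leq\Delta_L\zeta(2)^{6m}$. Since $\#S\ll_E m$, we get the required bound.
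\end{proof}

\subsection{Proof of Theorem \ref{main}}
We may assume that $\varepsilon\leq 1/10$ and that $n$ is large. Set
$$\theta=\min(\varepsilon,\delta(\varepsilon)),\quad\eta=\min(\varepsilon,\delta(\theta)/2),\quad
H=n^\varepsilon\max\bigl(n^{2/3},n^{2/5}P(n)^{3/10}\bigr).$$
Let $\chi\in X_n$ have conductor $q$ and order $m\geq H$. Then $n^{2/3}\leq q\leq n$ and $m\geq q^{2/3+\varepsilon}$. List the components of $\chi$ of prime power conductor by decreasing order. Let $\chi_1$ be the shortest initial product of order $m_1\geq q^\theta$, and let $\chi_2$ be the product of the other components. By Lemma \ref{count},
$$d\leq D(n)\leq n^\eta\leq q^{\delta(\theta)}.$$
If $m_2\geq q^\theta$, then $L(E,\chi,1)\neq 0$ by case (b) of Theorem \ref{nonvanishing}, with $\theta$ in place of $\varepsilon$.

Assume that $m_2<q^\theta$. Then $m_1\geq m/m_2>n^{2/3}$. If $\chi_1$ had at least two components, then every component would have order less than $q^\theta$, and minimality would give $m_1<q^{2\theta}$, a contradiction. So $q_1$ is a prime power dividing $n$ and greater than $\sqrt n$. By hypothesis it is a prime, and $q_1\leq P(n)$. Since $m_2\leq q^{\delta(\varepsilon)}$ and $m\geq H$, case (c) gives $L(E,\chi,1)\neq 0$.

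Lemma \ref{count} now yields $\rho(E,n)\ll n^{2\varepsilon}H$. Replacing $\varepsilon$ by $\varepsilon/3$, we obtain \eqref{mainbound}.

It remains to check the densities. By \cite[Theorem 2]{EPS}, we have $\lambda(n)=n(\log n)^{-\log\log\log n+O(1)}$ on a set of density $1$. The sum of $p^{-j}$ over the primes $p$ and the $j\geq 2$ converges, so the integers $n$ with such a divisor $p^j>\sqrt n$ have density $0$. Finally, by Mertens' theorem the integers with $P(n)>n^{8/9}$ have density $\log(9/8)$, and for the others $n^{2/5}P(n)^{3/10}\leq n^{2/3}$. \qed

\subsection{The case where $n=n_1n_2$ with $n_1,n_2\leq n^{2/3}$}
Here case (a) gives a bound with no condition on $\lambda(n)$.

\medskip
\noindent\frame{\vbox{
\begin{theorem}\label{balanced}
For every $n=n_1n_2\geq 3$ with $\gcd(n_1,n_2)=1$ and $n_1,n_2\leq n^{2/3}$, we have
$$\rho(E,n)\ll_{E,\varepsilon}n^{2/3+\varepsilon}\bigl(\phi(n)/\lambda(n)\bigr)^2.$$
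In particular, for primes $p_1<p_2\leq p_1^2$ we have
$$\rho(E,p_1p_2)\ll_{E,\varepsilon}(p_1p_2)^{2/3+\varepsilon}\gcd(p_1-1,p_2-1)^2.$$
\end{theorem}
}}

\begin{proof}
Write $\chi\in X_n$ as $\chi_1\chi_2$ with $q_i\mid n_i$. If its order is at least $H=n^{2/3+\varepsilon}D(n)$, then $q\geq n^{2/3}$ and, since $d\leq D(n)$, condition (a) of Theorem \ref{nonvanishing} holds. Apply Lemma \ref{count} and replace $\varepsilon$ by $\varepsilon/2$.
\end{proof}

\section{Conclusion and a conjecture}
The exponent $2/3$ is the limit of our argument. The bound for $\Sigma_1$ requires $X\leq m^2$. Testing on constant vectors gives $\Vert{\bf T}_I\Vert\geq\#I/\sqrt{m_1m_2}$, so \eqref{bilinear} is useful only for $Y\leq m^{1+o(1)}$. As $XY\asymp q^2$, this forces $m\geq q^{2/3-o(1)}$. The heuristics of \cite{MR} suggest that much smaller orders should suffice, but to get there by this method one would have to use the oscillation of the coefficients of $f$.

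We have not improved the exponent $7/10$ for prime $n$, and we do not obtain a power saving for every $n$, since $\lambda(n)$ can be as small as $n^{o(1)}$. The second term of \eqref{mainbound} comes only from summing \eqref{products} trivially over the quadruples. We expect cancellation in this sum.

\begin{Conjecture}\label{conj}
For every prime $p$ and every subgroup ${\mathcal H}$ of $(\Z/p\Z)^*$ of order at most $p^{1/3}$, we have
$$\sum_{x\in(\Z/p\Z)^*}\Bigl|\sum_{y\in{\mathcal H}}\Kl(xy;p)\Bigr|^4\ll_\varepsilon p^{1+\varepsilon}(\#{\mathcal H})^2.$$
\end{Conjecture}

By \eqref{products} this holds for $\#{\mathcal H}\leq p^{1/4}$. Applied to ${\mathcal H}=\ker\chi_1$, Conjecture \ref{conj} would remove the term $p^{3/2}/m^3$ from Lemma \ref{dominant}, and would give $\rho(E,n)\ll n^{2/3+\varepsilon}$ for almost all $n$ and for all primes $n$.

{\small
\begin{thebibliography}{FGKM14}

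\bibitem[AL78]{AL} A.~O.~L. Atkin and W.~Li, Twists of newforms and pseudo-eigenvalues of $W$-operators, \emph{Invent. Math.} 48 (1978), 221--243.

\bibitem[BCDT01]{BCDT} C.~Breuil, B.~Conrad, F.~Diamond and R.~Taylor, On the modularity of elliptic curves over $\Q$: wild $3$-adic exercises, \emph{J. Amer. Math. Soc.} 14 (2001), 843--939.

\bibitem[BKS08]{BKS} J.~Bourgain, S.~V. Konyagin and I.~E. Shparlinski, Product sets of rationals, multiplicative translates of subgroups in residue rings, and fixed points of the discrete logarithm, \emph{Int. Math. Res. Not.} (2008), rnn090.

\bibitem[Chi02]{Chi} G.~Chinta, Analytic ranks of elliptic curves over cyclotomic fields, \emph{J. Reine Angew. Math.} 544 (2002), 13--24.

\bibitem[DK25]{DK} A.~Dasgupta and R.~Khan, Upper bounds for analytic ranks of elliptic curves over cyclotomic fields, \emph{Int. Math. Res. Not.} (2025), no.~11, rnaf137.

\bibitem[EPS91]{EPS} P.~Erd\H{o}s, C.~Pomerance and E.~Schmutz, Carmichael's lambda function, \emph{Acta Arith.} 58 (1991), 363--385.

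\bibitem[FGKM14]{FGKM} \'E.~Fouvry, S.~Ganguly, E.~Kowalski and Ph.~Michel, Gaussian distribution for the divisor function and Hecke eigenvalues in arithmetic progressions, \emph{Comment. Math. Helv.} 89 (2014), 979--1014.

\bibitem[IK04]{IK} H.~Iwaniec and E.~Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc. Colloq. Publ. 53, 2004.

\bibitem[Kat04]{Kat} K.~Kato, $p$-adic Hodge theory and values of zeta functions of modular forms, \emph{Ast\'erisque} 295 (2004), 117--290.

\bibitem[Luo05]{Luo} W.~Luo, Nonvanishing of $L$-functions for ${\rm GL}(n,{\bf A}_\Q)$, \emph{Duke Math. J.} 128 (2005), 199--207.

\bibitem[MR23]{MR} B.~Mazur and K.~Rubin, Arithmetic conjectures suggested by the statistical behavior of modular symbols, \emph{Exp. Math.} 32 (2023), 657--672.

\bibitem[PT26]{PT} V.~Pa\c{s}ol and G.~C. \c{T}urca\c{s}, Central nonvanishing of Dirichlet twists and stabilization in cyclotomic towers, arXiv:2612.41574.

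\bibitem[Roh84]{Roh} D.~E. Rohrlich, On $L$-functions of elliptic curves and cyclotomic towers, \emph{Invent. Math.} 75 (1984), 409--423.

\bibitem[RY23]{RY} M.~Radziwi\l\l\ and L.~Yang, Non-vanishing of twists of ${\rm GL}_4({\mathbb A}_\Q)$ $L$-functions, arXiv:2304.09171.

\bibitem[Shi71]{Shi71} G.~Shimura, \emph{Introduction to the Arithmetic Theory of Automorphic Functions}, Princeton University Press, 1971.

\bibitem[Shi77]{Shi77} G.~Shimura, On the periods of modular forms, \emph{Math. Ann.} 229 (1977), 211--221.

\bibitem[Sil09]{Sil} J.~H. Silverman, \emph{The Arithmetic of Elliptic Curves}, second edition, Springer, 2009.

\bibitem[SSS26]{SSS} S.~Shekhar, L.~N. Singh and S.~K. Singh, Power-saving bounds for analytic and Mordell--Weil ranks of elliptic curves over cyclotomic fields, arXiv:2612.16888.

\end{thebibliography}
}

\end{document}
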